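\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title{Stable oscillation and monotonicity are undecidable for chemical reaction networks with general kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No algorithm can decide whether a chemical reaction network admits a stable periodic orbit for some choice of general kinetics. The same holds for the questions of whether almost all bounded solutions converge for every choice of kinetics, and whether the network preserves the order defined by some cone. These problems remain undecidable when no species occurs on both sides of a reaction, each reaction has at most two reactant molecules, and the network is fixed apart from the product coefficients of two reactions. The proof rests on a converse to Hirsch's generic convergence theorem for a large class of networks: each network in the class is either strongly monotone for all kinetics, or admits stable oscillation. Hilbert's tenth problem is reduced to deciding between these alternatives. It also follows that some monotone networks preserve no polyhedral, or even semialgebraic, proper cone.
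\end{abstract}

\section{Introduction}

The rates of chemical reactions are rarely known accurately. Much of the theory of {\bf chemical reaction networks} (CRNs) therefore asks what can be read from the list of reactions alone, given only that each rate increases with the concentrations of its reactants. This assumption is termed {\bf general kinetics}. A central problem is to separate the networks which settle to equilibrium from those which can sustain a stable oscillation.

One side of this problem has been approached through monotone dynamical systems. By Hirsch's theory \cite{hirsch,hirschsmith}, almost all bounded solutions of a strongly order-preserving system approach equilibria. Cones preserved by classes of CRNs were constructed in \cite{banaji09,als,bm,db}. Donnell and Banaji \cite{db} obtained convergence from cones with linearly independent generators, and asked how far the identification of networks with simple behaviour could be taken using more general cones. Duvall, Al-Radhawi, Jatkar and Sontag \cite{dajs} unified and enlarged several of these classes using polyhedral cones, and Duvall \cite{duvall} gave a computational procedure which looks for a preserved cone. Oscillation can also be excluded by Lyapunov functions for compound matrices \cite{aas}. On the other side, there are sufficient conditions for oscillation based on inheritance from subnetworks \cite{banaji18} and on stoichiometric motifs \cite{bsv}. Narrowing the gap between the two kinds of criteria is the stated aim of \cite{banaji18}.

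We show that no computable criterion can close this gap. There are two main results:
\begin{enumerate}
\item For a large class of networks, monotonicity is the only obstruction to stable oscillation.
\item Within this class, it is undecidable whether the obstruction is present.
\end{enumerate}

Undecidability is known for several related problems. Mass action systems with prescribed rate constants can simulate Turing machines \cite{fages}. Boundedness of matrix products is undecidable \cite{bt}, as are uniform stability of continuous time switched systems \cite{sll2} and stability of polynomial vector fields \cite{korda,sll1}. These results do not settle the present problem, for two reasons. First, the rates here cannot be designed: to exclude oscillation we must control every admissible choice of them. Second, the systems are autonomous: to produce oscillation we cannot call on an external switching signal. Indeed, questions about the possible spectra at equilibria, such as the occurrence of imaginary eigenvalues, are semialgebraic under general kinetics, and hence decidable.

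\section{Statement of the results}

A {\bf network} is a finite list of irreversible reactions with nonnegative integer coefficients, in which no species occurs on both sides of a reaction. Its concentrations obey
\begin{equation}\label{eqmain}
\dot x=\Gamma v(x),
\end{equation}
where $\Gamma$ is the stoichiometric matrix and $v$ has general kinetics, as defined in Appendix~\ref{appkin}. Vectors are indexed by species. We write $\Gamma_j$ for the $j$th column of $\Gamma$, $\hat e_S$ for the unit vector of the species $S$, and $\one$ for a vector of ones.

The networks whose dynamics we study contain the inflow $0\to S$ for each species $S$. They therefore have a single stoichiometry class, and (\ref{eqmain}) defines a local semiflow $\phi$ on the open positive orthant. A cone is {\bf proper} if it is closed, convex, pointed and has nonempty interior. We use the following terms for such a network.
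\begin{itemize}
\item It {\bf preserves} a proper cone $K$ if, for every choice of kinetics, $y-x\in K$ implies $\phi_t(y)-\phi_t(x)\in K$ whenever $t>0$ and both solutions exist. It is {\bf monotone} if it preserves some proper cone. It is {\bf strongly monotone} if, in addition, this difference lies in $\mathrm{int}\,K$ when $x\neq y$.
\item It is {\bf generically convergent} if, for every choice of kinetics, the initial conditions whose forward orbits are bounded but do not converge to an equilibrium form a set of Lebesgue measure zero.
\item It {\bf admits stable oscillation} if, for some choice of kinetics, it has a nonconstant positive periodic orbit with all Floquet multipliers but one inside the unit circle.
\end{itemize}

A {\bf move} is a pair $\alpha=(S,j)$ where $S$ is a reactant of reaction $j$. With it we associate the projection
\[
P_\alpha=I+\frac{\Gamma_j\,\hat e_S^T}{|\Gamma_{Sj}|}.
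\]
Products of these projections were used by Blanchini and Giordano \cite{bg} to construct Lyapunov functions. Write $\mathcal P(M)$ for the set of all finite products of the projections of a network $M$, including $I$.

A {\bf core} is a network $M$ satisfying the following conditions.
\begin{enumerate}
\item[A1.] The species can be ordered so that each is the only reactant species of some reaction whose products, if any, all come later in the order.
\item[A2.] The DSR graph is strongly connected. This graph has an arc $S\to j$ when $S$ is a reactant of reaction $j$, and an arc $j\to S$ when $\Gamma_{Sj}\ne0$.
\item[A3.] A reaction $R_Z$ is distinguished, whose left hand side is one molecule of a species $Z$.
\end{enumerate}

{\bf Remark on conditions A1--A3.} Condition A1 says that every species can be degraded, possibly in several steps. Condition A2 is the connectedness assumption of \cite{db}. Condition A3 selects an output.

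\medskip
The {\bf completion} $\widehat M$ of a core has eight further species: $X$, $Y$, and six {\bf control species} $C_k,\bar C_k$ ($k=1,2,3$). We call $C_k$ and $\bar C_k$ partners. The reactions of $\widehat M$ are:
\begin{enumerate}
\item those of $M$, with one molecule of $Y$ added to the products of $R_Z$;
\item $X\to0$, $Y\to0$, and $X\to S$ for each species $S$ of $M$;
\item a reaction $R_Y$, namely $Y\to\sum_k(C_k+\bar C_k)$;
\item for each control species $C$, with partner $C'$, the reactions $C\to2C'$, $C\to0$, and $C\to S$ for each species $S\ne C,C'$ of $\widehat M$;
\item $0\to S$ for each species $S$ of $\widehat M$.
\end{enumerate}

The first result is a dichotomy.

\begin{theorem}\label{thm1}
Let $M$ be a core. The following are equivalent.
\begin{enumerate}
\item[(a)] The row $\hat e_Z^TP$ is nonnegative for every $P\in\mathcal P(M)$.
\item[(b)] $\widehat M$ is strongly monotone.
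\item[(c)] $\widehat M$ is monotone.
\item[(d)] $\widehat M$ is generically convergent.
\item[(e)] $\widehat M$ does not admit stable oscillation.
\end{enumerate}
\end{theorem}

The second shows that the alternatives can follow any recursively enumerable pattern.

\begin{theorem}\label{thm2}
Let $W\subseteq\N$ be recursively enumerable. There are networks $\mathcal R_n$, $n\in\N$, with the following properties.
\begin{enumerate}
\item Each reaction has at most two reactant molecules.
\item The networks are identical apart from the product coefficients of two reactions. These coefficients are positive, and are polynomials in $n$ with integer coefficients.
\item If $n\in W$, then $\mathcal R_n$ admits stable oscillation.
\item If $n\notin W$, then $\mathcal R_n$ is strongly monotone and generically convergent.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
There is a family of networks satisfying statements 1 and 2 of Theorem~\ref{thm2} for which the following hold.
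\begin{enumerate}
\item[(i)] Admitting stable oscillation, generic convergence and monotonicity are each undecidable. So is every property which holds for all monotone networks and fails for all networks admitting stable oscillation.
\item[(ii)] None of these properties is equivalent to a Boolean combination of polynomial inequalities in the stoichiometric coefficients.
\item[(iii)] Infinitely many members are strongly monotone, but preserve no semialgebraic proper cone. In particular, they preserve no polyhedral proper cone.
\end{enumerate}
\end{corollary}

Part (i) covers weaker notions of monotonicity too, for example those in which the cone may depend on the kinetics.

\section{Examples}

\subsection{Example 1}
For a positive integer $\tau$, consider the core
\[
Z\to V+T,\qquad V\to2Z,\qquad V+T\to\tau Z,\qquad V\to0,\qquad T\to0.
\]
Condition A1 holds with the order $Z,V,T$, and A2 is easily checked. On a row vector $\pi=(\pi_Z,\pi_V,\pi_T)$ the six moves act as the assignments
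\[
\pi_Z:=\pi_V+\pi_T,\quad \pi_V:=2\pi_Z,\quad \pi_V:=\tau\pi_Z-\pi_T,\quad \pi_T:=\tau\pi_Z-\pi_V,\quad \pi_V:=0,\quad\pi_T:=0.
\]
If $\tau\ge2$, they all preserve the inequalities $0\le\pi_V,\pi_T\le\tau\pi_Z$. So the completion is strongly monotone and generically convergent. It preserves no orthant, since $Z$ promotes both $V$ and $T$ while these inhibit each other. If $\tau=1$, two moves give $(1,0,0)\mapsto(1,2,0)\mapsto(1,2,-1)$, and the completion admits stable oscillation.

\subsection{Example 2}
Take $W$ to be the set of primes. Theorem~\ref{thm2} gives a family of networks, all with the same signed DSR graph apart from edge labels, in which $\mathcal R_n$ admits stable oscillation exactly when $n$ is prime.

\section{Proofs of the results}

\subsection{Summary of the proofs}

If condition (a) of Theorem~\ref{thm1} holds, the rows $\hat e_Z^TP$ generate the dual of a preserved cone. If it fails, we use the fact that the control species can follow a periodic orbit which is unstable in just one direction. This orbit serves as a clock. We design rates whose derivatives along the orbit switch the moves on and off in a prescribed order, so that the variational equation applies a chosen product $P$. A negative entry of $\hat e_Z^TP$ then supplies the negative feedback which stabilises the orbit.

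For Theorem~\ref{thm2} we build a core whose moves can evaluate a polynomial at any point of $\N^k$. The difficulty is that moves may be applied in any order. We include reactions which act as locks, and show that no disorderly sequence of moves can do better than an orderly evaluation.

\subsection{Basics on moves and cones}

On a column vector $g$, the move $\alpha=(S,j)$ adds the multiple of $\Gamma_j$ which makes $g_S$ zero. On a row vector $\pi$, the map $\pi\mapsto\pi P_\alpha$ changes only $\pi_S$, and gives it the value for which $\pi\Gamma_j=0$. We call this {\bf applying reaction $j$ at $S$}.

At a positive point the Jacobian matrix of (\ref{eqmain}) is $\sum_\alpha a_\alpha(P_\alpha-I)$, where $a_{(S,j)}=|\Gamma_{Sj}|\,\partial v_j/\partial x_S>0$. Thus solutions of the variational equation satisfy
\begin{equation}\label{eqlin}
\dot g=\sum_\alpha a_\alpha(t)(P_\alpha-I)g
\end{equation}
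with continuous positive $a_\alpha$. So does the difference of two positive solutions, as we see by averaging the Jacobian along the segment joining them. Removing the scalar part and iterating the integral equation gives the fundamental matrix
\begin{equation}\label{eqseries}
\Phi(t)=\sum_{k\ge0}\ \sum_{\alpha_1,\dots,\alpha_k}c_{\alpha_1\cdots\alpha_k}(t)\,P_{\alpha_k}\cdots P_{\alpha_1},
\end{equation}
where the series converges absolutely and every coefficient is positive for $t>0$.

The next lemma collects standard facts (compare \cite{banaji09,duvall,hirschsmith}). Elements of the dual cone $K^*$ are written as rows.

\begin{lemma}\label{lembasic}
Let $K$ be a proper cone.
\begin{enumerate}
\item A network preserves $K$ if and only if $P_\alpha K\subseteq K$ for every move $\alpha$.
\item A network which preserves $K$ does not admit stable oscillation.
\end{enumerate}
\end{lemma}
\begin{proof}
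1. Sufficiency follows from (\ref{eqseries}). Conversely, if $K$ is preserved then $D\phi_t(x)K\subseteq K$. Differentiating at $t=0$ shows that each Jacobian matrix $J$ satisfies $\pi Jg\ge0$ whenever $\pi\in K^*$, $g\in K$ and $\pi g=0$. At a given point the $a_\alpha$ can be any positive numbers, so $P_\alpha-I$ has the same property. By \cite{sv}, this property implies that $e^{t(P_\alpha-I)}=P_\alpha+e^{-t}(I-P_\alpha)$ maps $K$ into $K$ for $t\ge0$. Now let $t\to\infty$.

2. Let $\Phi$ be the monodromy matrix of a linearly stable periodic solution $x(t)$. Then $\Phi^k\to\dot x(0)\pi$ for some nonzero row $\pi$. Choosing $g\in K$ with $\pi g\ne0$ shows that $\dot x(0)$ lies in $K$ or in $-K$. Hence $\dot x(t)$ lies in the same cone for all $t\geq 0$. Its integral over a period is zero and $K$ is pointed, so $x(t)$ is constant, a contradiction.
\end{proof}

\subsection{Nonnegative rows imply strong monotonicity}

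\begin{lemma}\label{lemirr}
A nonzero subspace $\mathcal V$ of row vectors which is invariant under all moves of $\widehat M$ is the whole space.
\end{lemma}
\begin{proof}
If $\pi\in\mathcal V$ and $\pi\Gamma_j\ne0$, then $\hat e_S^T\in\mathcal V$ for each reactant $S$ of $j$, since $\pi P_{(S,j)}-\pi$ is a nonzero multiple of it.

Extend the order in A1 by placing the eight new species last. Each of them has an outflow reaction, so A1 holds for $\widehat M$. Take a nonzero $\pi\in\mathcal V$, and let $S$ be the last species with $\pi_S\ne0$. The reaction $j$ which A1 assigns to $S$ has $\pi\Gamma_j\ne0$. So $\mathcal V$ contains a unit row.

If $\mathcal V$ contains the unit row of a species, it contains that of each reactant of each reaction involving the species. We thus obtain in turn a control species, $Y$, $Z$, every species of $M$ (by A2), and finally $X$ and all the control species.
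\end{proof}

\begin{lemma}\label{lemstrong}
Suppose that condition (a) holds. Then $\widehat M$ is strongly monotone with respect to a proper cone $K$ containing the nonnegative orthant. Moreover, $D\phi_t(x)$ maps $K\setminus\{0\}$ into $\mathrm{int}\,K$ for $t>0$.
\end{lemma}
\begin{proof}
Let $\Pi_0$ be the closed convex cone generated by the rows $\hat e_Z^TP$, $P\in\mathcal P(M)$. Put $\Pi=\Pi_0\times\R^8_{\ge0}$, the second factor corresponding to the new species. By (a), $\Pi$ consists of nonnegative rows.

Every move of $\widehat M$ maps $\Pi$ into itself. A move of the core acts on the first factor as before, except that $(Z,R_Z)$ also adds $\pi_Y\hat e_Z^T\in\Pi_0$. Any other move replaces one of the eight new entries by a nonnegative combination of entries.

By Lemma~\ref{lemirr}, $\Pi$ spans the space. So $\Pi$ is proper, and so is $K=\{g:\pi g\ge0\text{ for all }\pi\in\Pi\}$. Let $\pi\in\Pi$ and $g\in K$ be nonzero. All the numbers $\pi Pg$, $P\in\mathcal P(\widehat M)$, are nonnegative. They are not all zero, because the rows $\pi P$ span the space by Lemma~\ref{lemirr}. Hence $\pi\Phi(t)g>0$ by (\ref{eqseries}), and $\Phi(t)g\in\mathrm{int}\,K$.
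\end{proof}

\subsection{Almost all bounded solutions converge}

The next lemma is a form of Hirsch's theorem. Since solutions need not be bounded here, we give a direct proof, using the contraction argument of Birkhoff and Hopf \cite{birkhoff,hopf}. Write $g\preceq g'$ for $g'-g\in K$.

\begin{lemma}\label{lemconv}
Suppose that condition (a) holds. Then $\widehat M$ is generically convergent.
\end{lemma}
\begin{proof}
Fix the kinetics and put $f=\Gamma v$. The inflows ensure that $\dot x_S\ge c_1-c_2x_S$ on any bounded set, for some $c_1,c_2>0$. So it suffices to treat, for each integer $R$, the compact set $\mathcal B$ of points whose forward orbits have all coordinates in $[1/R,R]$. For $x\in\mathcal B$ and $k\in\N$ put
\[
u_k=D\phi_k(x)\one\in\mathrm{int}\,K,\qquad f_k=D\phi_k(x)f(x)=f(\phi_k(x)).
\]

By Lemma~\ref{lemstrong} and compactness, there is $c\in(0,1)$ such that
\[
c|g|\one\preceq D\phi_1(y)g\preceq c^{-1}|g|\one\qquad(y\in\mathcal B,\ g\in K).
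\]
Let $[a_k,b_k]$ be the smallest interval with $a_ku_k\preceq f_k\preceq b_ku_k$. One of the vectors $f_k-a_ku_k$ and $b_ku_k-f_k$ has norm at least $(b_k-a_k)|u_k|/2$. Its image under $D\phi_1$ is therefore $\succeq\frac12c^2(b_k-a_k)u_{k+1}$. It follows that $b_k-a_k\le\theta^k(b_0-a_0)$, where $\theta=1-c^2/2$.

If $a_k\ge0$ or $b_k\le0$ for some $k$, the solution is monotone from time $k$ onwards. Being bounded, it converges. Otherwise $a_k<0<b_k$ for all $k$, and so $|f_k|\le\mathrm{const}\cdot\theta^k|u_k|$. The orbit then has finite length, and converges, provided that
\begin{equation}\label{eqsum}
\sum_k\theta^k|u_k|<\infty.
\end{equation}

To prove (\ref{eqsum}) almost everywhere, consider a line $x_s=x_0+s\one$ and put $A=\{s:x_s\in\mathcal B\}$. Fix $\pi\in\mathrm{int}\,K^*$. The function $s\mapsto\pi\phi_k(x_s)$ is $C^1$ near $A$, has derivative $\pi u_k>0$, and is strictly increasing on $A$. Its values on $A$ are bounded independently of $k$. Hence so is $\int_A\pi u_k\,ds$. Since $|g|\le\mathrm{const}\cdot\pi g$ on $K$, the series (\ref{eqsum}) is integrable over $A$, and so is finite for almost every $s\in A$. Fubini's theorem completes the proof.
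\end{proof}

\subsection{A negative entry gives a stabilising schedule}

In this subsection and the next, suppose that
\[
\sigma:=\hat e_Z^TP\hat e_{S_0}<0
\]
for some $P\in\mathcal P(M)$ and some species $S_0$. Call $X$, $Y$ and the species of $M$ {\bf inner}. Call the reactions in items 1--3 of the definition of $\widehat M$ inner, and let $\Gamma^{\rm in}$ be the submatrix given by the inner species and reactions. In these two subsections, $P_\alpha$ is formed from $\Gamma^{\rm in}$.

Our clock is the van der Pol system
\begin{equation}\label{eqvdp}
\dot\xi_1=F_1:=\xi_2+\nu(\xi_1-\xi_1^3/3),\qquad\dot\xi_2=F_2:=-\xi_1.
\end{equation}
Fix a small $\nu>0$. It is classical that (\ref{eqvdp}) has a linearly stable cycle, close to the circle of radius $2$, on which $\xi_1$ is strictly monotone between one minimum and one maximum per period \cite{gh}. Denote its period by $\omega$. Put $F_3=-F_1-F_2$, and $\xi_3=-\xi_1-\xi_2$ along the cycle. Choose $b$ so that the cycle lies in the interior of $[-b,b]^3$. Choose $\mu$ so that all $|\partial F_k/\partial\xi_l|\le\mu-1$ on this box.

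\begin{lemma}\label{lemschedule}
There are a constant $\rho>0$ and smooth functions $a_\alpha:\R\to(0,\infty)$, one for each inner move, such that all Floquet multipliers of
\begin{equation}\label{eqhg}
\begin{aligned}
\dot h&=3\mu h+3a_{(Y,R_Y)}(\xi_1(t))\,g_Y,\\
\dot g&=\sum_\alpha a_\alpha(\xi_1(t))(P_\alpha-I)g+\rho h\,\hat e_X
\end{aligned}
\end{equation}
lie inside the unit circle. Here $h$ is a scalar and $g$ is indexed by the inner species.
\end{lemma}
\begin{proof}
Form a list of moves $\beta_1,\dots,\beta_r$ from the following four groups, in order:
\begin{enumerate}
\item $X\to S_0$;
\item the factors of $P$, rightmost first;
\item $Y\to0$, $R_Z$, $R_Y$;
\item the reactions assigned by A1 to the species of $M$, in the order of A1, followed by $Y\to0$ and $X\to0$.
\end{enumerate}
Outside group 2 each reaction has one reactant species, and so determines a move.

Choose disjoint closed intervals $J_1<\dots<J_r$ in the interior of the range of $\xi_1$. Choose smooth $\chi_l\ge0$, positive exactly on the interior of $J_l$, and set
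\[
a_\alpha=\Lambda\sum_{l:\,\beta_l=\alpha}\chi_l.
\]
Start time when $\xi_1$ leaves $J_r$ upwards. During $[0,\omega]$ the intervals are then traversed in the order $J_r,\dots,J_1,J_1,\dots,J_r$. Call the corresponding time intervals {\bf windows}.

Outside the windows, $\dot h=3\mu h$, $\dot g_X=\rho h$, and the other entries are constant. As $\Lambda\to\infty$, the solution operator across each window has a limit, which is found by solving the equations directly.
\begin{itemize}
\item If the reactant of $\beta_l$ is $X$, then $g_X$ ends at zero. Its initial value, together with $\rho\int h\,dt$ over the window, is passed to the product of the reaction, if there is one.
\item If $\beta_l=(Y,R_Y)$, then at the start of the window $h$ jumps by $3g_Y$ and $g_Y$ drops to zero.
\item Otherwise $P_{\beta_l}$ is applied to $g$, while $h$ and $g_X$ evolve as they do outside the windows.
\end{itemize}
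Hence the monodromy matrix has a limit $\Phi_\infty$. The final passage through group 4 sets the entries of $g$ to zero one after another, whatever the initial data. So the image of $\Phi_\infty$ lies in the $h$-axis.

Now follow the initial condition $(h,g)=(1,0)$. During the descent, $g$ is a multiple of $\hat e_X$ until $J_1$ is reached. After both passages through $J_1$ we have $g=\rho\kappa\,\hat e_{S_0}$. Here $\kappa>0$ is the integral of $e^{3\mu t}$ from the end of the first window to the end of the second passage through $J_1$, and does not depend on $\rho$. Group 2 gives $g_Z=\rho\kappa\sigma$, and the first two moves of group 3 give $g_Y=\rho\kappa\sigma$. At the start $t_1$ of the next window, $h$ jumps to
\[
e^{3\mu t_1}+3\rho\kappa\sigma.
\]
Since $\sigma<0$, we can choose $\rho>0$ to make this zero. Then $\Phi_\infty$ annihilates the $h$-axis, and $\Phi_\infty^2=0$.

For large $\Lambda$ the monodromy matrix therefore has spectral radius less than $1$. Fix such a $\Lambda$, and add a sufficiently small positive constant to each $a_\alpha$.
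\end{proof}

\subsection{The schedule is realised by autonomous kinetics}

\begin{lemma}\label{lemosc}
If condition (a) fails, then $\widehat M$ admits stable oscillation.
\end{lemma}
\begin{proof}
Each nonconstant rate will be a product of functions of one variable. We specify each factor on a compact subinterval of $(0,\infty)$, where it is smooth and positive with positive derivative. Any such function extends smoothly to $[0,\infty)$ with positive derivative and value $0$ at $0$. So the rates extend to general kinetics.

{\bf 1. The inner rates.} Take $\rho$ and $a_\alpha$ from Lemma~\ref{lemschedule}. There is a positive vector $\bar v$ with
\[
-\Gamma^{\rm in}\bar v\ge(1+3b\rho)\one.
\]
To find it, give the value $1$ to all inner reactions outside group 4. Then choose the values for group 4 in order, each sufficiently large.

Let $x$ now denote the vector of inner concentrations. Put $A_{(S,j)}(s)=|\Gamma_{Sj}|^{-1}\int_0^sa_{(S,j)}$. For small $\varepsilon>0$, and for $|x_S-1|\le\varepsilon b$, define
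\[
v_j(x)=\bar v_j\prod_{S\text{ a reactant of }j}\exp\left(\frac{\varepsilon}{\bar v_j}\,A_{(S,j)}\Big(\frac{x_S-1}{\varepsilon}\Big)\right).
\]
Uniformly on this box,
\begin{equation}\label{eqder}
|\Gamma_{Sj}|\frac{\partial v_j}{\partial x_S}=a_{(S,j)}\Big(\frac{x_S-1}{\varepsilon}\Big)+O(\varepsilon).
\end{equation}
Also, the function $\tilde v(s)=v((1+\varepsilon s)\one)$ equals $\bar v+O(\varepsilon)$ in $C^1[-b,b]$.

{\bf 2. The remaining rates.} Write the concentrations of $C_k$ and $\bar C_k$ as $b+1+\xi_k$ and $b+1+\bar\xi_k$, and put $h=\xi_1+\xi_2+\xi_3$. We choose the remaining rates so that the subspace $\xi=\bar\xi$ is invariant, and carries the system
\begin{equation}\label{eqtarget}
\begin{aligned}
\dot\xi_k&=F_k+\mu h+v_{R_Y}(x)-\tilde v_{R_Y}(\xi_1),\qquad k=1,2,3,\\
\dot x&=\Gamma^{\rm in}\big(v(x)-\tilde v(\xi_1)\big)+(\varepsilon F_1+\sqrt\varepsilon\,h)\one+\rho h\,\hat e_X.
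\end{aligned}
\end{equation}
The term $\mu h$ is Smale's device for making a system order-preserving \cite{smale}.

The inner reactions supply the terms containing $v(x)$. Denote the remaining terms by $U_k(\xi)$ in the equation for $\xi_k$, and by $U_S(\xi)$ in the equation for $x_S$. Each of these is a sum of three functions of one variable. For small $\varepsilon$, each has positive partial derivatives on $[-b,b]^3$. This is because $\mu$ and $\sqrt\varepsilon$, respectively, dominate any negative terms in the derivatives. Moreover, $U_S>0$ on the box, by the choice of $\bar v$.

We can therefore write $U_S=\gamma_S+2\sum_lf_{Sl}(\xi_l)$ with $\gamma_S,f_{Sl},f_{Sl}'>0$. Give the inflow of $S$ the rate $\gamma_S$. Give $C_l\to S$ and $\bar C_l\to S$ the rate function $f_{Sl}$, each evaluated at its own reactant.

For $l\ne k$, the $\xi_l$-term of $U_k$ is, up to a constant, $2f_{kl}(\xi_l)$ with $f_{kl},f_{kl}'>0$. Give the rate function $f_{kl}$ to all four reactions from $C_l$ or $\bar C_l$ to $C_k$ or $\bar C_k$. Give each control species the inflow rate $1$.

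At this point the equation for $\xi_k$ on $\xi=\bar\xi$ differs from (\ref{eqtarget}) by a smooth function of $\xi_k$ alone. Give $C_k\to2\bar C_k$ and $\bar C_k\to2C_k$ a common rate function $\psi_k^+$. Give the two outflows a common rate function $\psi_k^-$. On $\xi=\bar\xi$ these four reactions contribute $\psi_k^+-\psi_k^-$ to $\dot\xi_k$. Every smooth function on $[-b,b]$ is a difference of two positive functions with positive derivatives, so (\ref{eqtarget}) can be achieved.

Finally, $\delta_k=\xi_k-\bar\xi_k$ satisfies
\begin{equation}\label{eqdelta}
\dot\delta_k=-\big(\Psi_k(\xi_k)-\Psi_k(\bar\xi_k)\big),
\end{equation}
where $\Psi_k=3\psi_k^++\psi_k^-+\sum_Sf_{Sk}+2\sum_{l\ne k}f_{lk}$ has positive derivative. In particular, $\xi=\bar\xi$ is invariant.

{\bf 3. The periodic orbit.} Put $g=x-(1+\varepsilon\xi_1)\one$, and use the coordinates $(\xi_1,\xi_2,h,g,\delta)$. On $\delta=0$, equations (\ref{eqtarget}) give
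\begin{align*}
\dot h&=3\mu h+3\big(v_{R_Y}(x)-\tilde v_{R_Y}(\xi_1)\big),\\
\dot g&=\Gamma^{\rm in}\big(v(x)-\tilde v(\xi_1)\big)+\rho h\,\hat e_X+\Big((\sqrt\varepsilon-\varepsilon\mu)h-\varepsilon\big(v_{R_Y}(x)-\tilde v_{R_Y}(\xi_1)\big)\Big)\one.
\end{align*}
Both right hand sides vanish when $h=0$ and $g=0$. So the plane $(h,g,\delta)=0$ is invariant, and the dynamics on it is (\ref{eqvdp}). The van der Pol cycle thus gives a positive periodic orbit of $\widehat M$.

The variational equation along this orbit is block triangular. The $(\xi_1,\xi_2)$-block has the multiplier $1$ and one multiplier inside the unit circle. The $\delta$-block is stable by (\ref{eqdelta}). By (\ref{eqder}), the coefficients of the $(h,g)$-block differ from those of (\ref{eqhg}) by $O(\sqrt\varepsilon)$, uniformly in time. For small $\varepsilon$ its multipliers also lie inside the unit circle.
\end{proof}

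\begin{proof}[Proof of Theorem~\ref{thm1}]
Lemmas~\ref{lemstrong} and~\ref{lemconv} show that (a) implies (b) and (d). Clearly (b) implies (c), and (c) implies (e) by Lemma~\ref{lembasic}. A linearly stable periodic orbit attracts an open set, so (d) implies (e). Finally, (e) implies (a) by Lemma~\ref{lemosc}.
\end{proof}

\subsection{A core which evaluates a polynomial}

Let $W\subseteq\N$ be recursively enumerable. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{matiyasevich}, there is a polynomial $p(n,y)$ with integer coefficients such that $n\in W$ if and only if $p(n,y)=0$ for some $y\in\N^k$.

{\bf Matrices.} We first use a standard encoding of polynomials by matrices \cite{salomaa}. Let $m(y)$ list all monomials in $y$ of degree at most $\deg p^2$. Put $u(y)=(m(y),-m(y),0,\dots,0)^T$, padded so that its length $d$ is a power of $2$. By the binomial theorem, there are nonnegative integer matrices $G_1,\dots,G_k$ with $u(y+\hat e_a)=G_au(y)$. Since $u$ contains each monomial with both signs, we can write
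\begin{equation}\label{eqq}
1-p(n,y)^2=\sum_{i=1}^dq_i(n)u_i(y),
\end{equation}
where each $q_i$ is a polynomial with nonnegative integer coefficients and positive constant term.

{\bf Stages.} Choose $L\ge2$ so that every row sum of every $G_a$ is at most $(5/4)^L$. Put $N=k+L$, and $G_t=I$ for $k<t\le N$. Define a digraph on the {\bf stages} $0,\dots,N$ with the arcs
\[
t\to k+1\quad(0\le t\le k),\qquad t\to t+1\quad(k<t<N),\qquad N\to t\quad(1\le t\le k).
\]
No two stages are joined in both directions.

Let $\mathcal L_0,\dots,\mathcal L_N$ be the smallest sets such that $u(0)\in\mathcal L_0$, and $\frac12G_tw\in\mathcal L_t$ whenever $t'\to t$ and $w\in\mathcal L_{t'}$. Each set is nonempty, and
\begin{equation}\label{eqLN}
\mathcal L_N=\{2^{-L-(L+1)(y_1+\dots+y_k)}u(y):y\in\N^k\}.
\end{equation}
A circuit of the digraph does not increase the maximum norm. So some integer $B\ge1$ bounds the absolute values of all entries of all vectors in these sets.

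{\bf Species.} Take a complete binary tree with $d$ leaves. Attach a single new leaf below each old one, and attach a path above the root. Each stage $t$ gets a copy of the resulting tree, whose vertices are species. Its leaves are $D_{t,1},\dots,D_{t,d}$, and its root, at the top of the path, is $O_t$. Write $Q^+$ for the parent of a vertex $Q$, and $\mathrm{ht}(Q)$ for its height above the leaves. Let $H$ be the height of the root. Each stage has one more species $E_t$, and there are three further species $Z,V,T$.

Give the leaves of stage $t$ the weight $\lambda_t$, where $\lambda_t=1$ for $t\le k$ and $\lambda_t=(4/5)^{t-k}$ for $t>k$. Give each other vertex $2/3$ of the total weight of its children, and give $E_t$ the weight of $O_t$. Choose the path so long that the total weight of all the $E_t$ is less than $\lambda_N/12$.

The {\bf level} $\ell(S)$ of any of these weighted species is $U$ times its weight. Here $U$ is a large integer which makes all levels integers. Put $\ell(Z)=1$, $\ell_t=U\lambda_t$ and $\tau(n)=\ell_N\sum_iq_i(n)$.

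{\bf Reactions.} Below, $*$ denotes the coefficient of $Z$ which makes the total level of the products equal to that of the reactants. The network $M_n$ has the following reactions, for all possible values of the indices.
\[
\begin{array}{lll}
\text{R0.}&Z\to\text{one molecule of every other species},&\\[2pt]
\text{R1.}&2D_{t,i}\to\sum_j(G_t)_{ij}D_{t',j}+D_{t,i}^++\sum_{s\ne t,t'}E_s+*Z,&t'\to t\text{ an arc},\\[2pt]
\text{R2.}&2D_{0,i}\to D_{0,i}^++\sum_{s\ne0}E_s+(*+2u_i(0))Z,&\\[2pt]
\text{R3.}&2Q\to Q^++*Z,&Q\text{ neither a leaf nor a root},\\[2pt]
\text{R4.}&2Q\to\text{the sum of the children of }Q,&Q\text{ not a leaf},\\[2pt]
\text{R5.}&O_t+E_t\to\ell(O_t)Z,&\\[2pt]
\text{R6.}&D_{t,i}\to0,\qquad E_t\to0,\qquad T\to0,&\\[2pt]
\text{R7.}&V\to\sum_iq_i(n)D_{N,i},\qquad V+T\to\tau(n)Z.&
\end{array}
\]
In R2, $*$ is computed before the term $2u_i(0)$ is added.

Each coefficient $*$ is positive and proportional to $U$. For R1 and R2, the products other than $Z$ have total weight less than $(\frac54+\frac23+\frac1{12})\lambda_t=2\lambda_t$. For R3, the weight of $Q^+$ is at most $4/3$ times that of $Q$. We fix $U$ so that
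\begin{equation}\label{eqU}
\text{every coefficient $*$, and every level except $\ell(Z)$, exceeds }4^{H+2}B.
\end{equation}
Only R7 depends on $n$.

The network $M_n$ is a core, with $R_Z$ given by R0. For A1, take first $Z$, $V$, $T$ and the $E_t$, and then the tree vertices in order of decreasing height, using R0, R7, R6 and R4. For A2, note that R0 leads from $Z$ to every species, and that every other species is a reactant of a reaction producing $Z$.

\subsection{A zero of the polynomial gives a negative entry}

Consider a row $\pi$ with $\pi_Z=1$, and define the {\bf deficit} $\Delta(S)=\ell(S)-\pi_S$. Applying R1, R2 or R3 has the respective effects
\begin{align}
\pi_{D_{t,i}}&:=\ell_t+\tfrac12\sum_j(G_t)_{ij}(\pi_{D_{t',j}}-\ell_{t'})-\tfrac12\Big(\Delta(D_{t,i}^+)+\sum_{s\ne t,t'}\Delta(E_s)\Big),\label{eqR1}\\
\pi_{D_{0,i}}&:=\ell_0+u_i(0)-\tfrac12\Big(\Delta(D_{0,i}^+)+\sum_{s\ne0}\Delta(E_s)\Big),\label{eqR2}\\
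\pi_Q&:=\ell(Q)-\tfrac12\Delta(Q^+).\label{eqR3}
\end{align}
R4 replaces $\pi_Q$ by half the sum of the entries of its children. R5 adjusts one of $\pi_{O_t},\pi_{E_t}$ so that their sum is $\ell(O_t)$. R6 sets an entry to zero.

\begin{lemma}\label{lemyes}
If $n\in W$, then some row $\hat e_Z^TP$, $P\in\mathcal P(M_n)$, has a negative entry.
\end{lemma}
\begin{proof}
Call stage $t$ {\bf idle} if $\pi$ vanishes on its tree and $\Delta(E_t)=0$. Starting from $\hat e_Z^T$, apply R5 at each $E_t$. All stages are then idle.

To {\bf open} an idle stage, apply R6 at $E_t$, then R5 at $O_t$, and then R3 from the top downwards. All vertices of its tree other than the leaves then have zero deficit. To {\bf close} a stage, apply R6 at its leaves, then R4 from the bottom upwards, and then R5 at $E_t$. It is then idle.

Let $p(n,y)=0$. Take a walk from $0$ to $N$ which visits each stage $a\in\{1,\dots,k\}$ exactly $y_a$ times. Open stage $0$ and apply R2 at all its leaves. For each successive arc $t'\to t$ of the walk, open $t$, apply the corresponding reactions R1 at all its leaves, and close $t'$.

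The bracketed sums of deficits in (\ref{eqR1}) and (\ref{eqR2}) are zero whenever these formulae are used. So at the end $\pi_{D_{N,i}}=\ell_N+c\,u_i(y)$ for some $c>0$. By (\ref{eqq}), the first reaction of R7 gives $\pi_V=\tau(n)+c$. The second, applied at $T$, gives $\pi_T=-c$.
\end{proof}

\subsection{Without a zero, every row is nonnegative}

We now allow moves in arbitrary order. Given $\pi$ with $\pi_Z=1$, call a tree vertex $Q$ {\bf high} if $\Delta(Q)<4^{\mathrm{ht}(Q)}B$. Call a stage {\bf occupied} if it has a high leaf. Define the {\bf signal} $s_t\in\R^d$ of stage $t$, and the {\bf floor} of a vertex, by
\[
(s_t)_i=\max\{\pi_{D_{t,i}}-\ell_t,\,-B\},\qquad \mathrm{fl}(Q)=2^{H-\mathrm{ht}(Q)}\cdot4B.
\]
An unoccupied stage has signal $-B\one$, which lies below every vector in every $\mathcal L_t$. By (\ref{eqU}), a high vertex $Q$ has $\pi_Q\ge\mathrm{fl}(Q)$.

Call $\pi$ {\bf good} if $\pi_Z=1$ and the following hold.
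\begin{enumerate}
\item[G1.] $\pi\ge0$ and $\pi_V,\pi_T\le\tau(n)$. Each $E_t$, and each tree vertex other than a leaf, has nonnegative deficit.
\item[G2.] If a vertex of the tree of stage $t$ is high, then $\Delta(E_t)\ge4B$, and every ancestor $Q$ of that vertex has $\pi_Q\ge\mathrm{fl}(Q)$.
\item[G3.] Each $s_t$ lies below some vector of $\mathcal L_t$. At most two stages are occupied. If two are, they are joined by an arc $t'\to t$, and some $w\in\mathcal L_{t'}$ satisfies $s_{t'}\le w$ and $s_t\le\frac12G_tw$.
\end{enumerate}
Condition G2 is the lock: an occupied stage $s$ has a large deficit at $E_s$. Condition G3 says that the signals never exceed those of an orderly evaluation. Observe that decreasing a signal preserves G3, and that G3 implies $\pi_{D_{t,i}}\le\ell_t+B$.

\begin{lemma}\label{lemno}
If $n\notin W$, then each move of $M_n$ takes a good row to a nonnegative multiple of a good row. Consequently $\hat e_Z^TP\ge0$ for all $P\in\mathcal P(M_n)$.
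\end{lemma}
\begin{proof}
Any row with $\pi_Z=1$ and all entries in $[0,1]$ is good, since no vertex is high. In particular, $\hat e_Z^T$ is good. We check the moves in turn. Each changes one entry of a good row.

{\bf R0.} The entry $\pi_Z$ becomes the sum of all the others. The result is zero, or a positive multiple of a row of the kind just described.

{\bf R6.} Setting the entry of a leaf, of $E_t$ or of $T$ to zero preserves G1--G3, by (\ref{eqU}).

{\bf R3.} By (\ref{eqR3}), the new deficit is nonnegative. The new entry is at least half the coefficient $*$, and so exceeds $\mathrm{fl}(Q)$. If $Q$ is now high, then $\Delta(Q^+)<2\cdot4^{\mathrm{ht}(Q)}B$. So $Q^+$ is high, and G2 for $Q$ follows from G2 for $Q^+$.

{\bf R4.} The new entry is nonnegative, and is at most $\frac34\ell(Q)+B\le\ell(Q)-4^HB$. So G1 holds and $Q$ is not high. If a descendant of $Q$ is high, then some child of $Q$ has entry at least its own floor, which is $2\,\mathrm{fl}(Q)$. Hence the new entry is at least $\mathrm{fl}(Q)$.

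{\bf R5.} After the move $\Delta(E_t)=\pi_{O_t}$, and G1 is clearly preserved. Suppose that some vertex of the tree was high before the move. Then both $\pi_{O_t}$ and $\Delta(E_t)$ were at least $4B=\mathrm{fl}(O_t)$, and this remains true. If $O_t$ has just become high, then $\Delta(E_t)=\pi_{O_t}\ge4B$.

{\bf R1.} The new entry is nonnegative, being a nonnegative combination of old entries. If the leaf is not high after the move, its signal has not increased and there is nothing more to prove. Suppose that it is high. By (\ref{eqR1}),
\[
-B<\pi_{D_{t,i}}-\ell_t\le\tfrac12(G_ts_{t'})_i-\tfrac12\Big(\Delta(D_{t,i}^+)+\sum_{s\ne t,t'}\Delta(E_s)\Big).
\]
By G3, $\frac12(G_ts_{t'})_i\le B$. So each deficit in the bracket is less than $4B$. Thus $D_{t,i}^+$ is high, which gives G2 for the leaf. Also, by G2, no stage other than $t$ and $t'$ is occupied. The new signal entry is at most $\frac12(G_ts_{t'})_i$. To verify G3, consider the state before the move.
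\begin{enumerate}
\item[(i)] Suppose that $t'$ is occupied. Then some $w\in\mathcal L_{t'}$ satisfies $s_{t'}\le w$ and $s_t\le\frac12G_tw$. If $t$ is occupied, this is G3, because there is no arc $t\to t'$. If $t$ is unoccupied, any $w\in\mathcal L_{t'}$ above $s_{t'}$ will do. Since $G_t\ge0$, both inequalities survive the move.
\item[(ii)] Suppose that $t'$ is unoccupied. By G3, $s_t\le\frac12G_tw$ for some $w\in\mathcal L_{t''}$ and some arc $t''\to t$. Since $s_{t'}=-B\one\le w$, this inequality survives the move. Afterwards only $t$ is occupied.
\end{enumerate}

{\bf R2.} The new entry is again nonnegative. If the leaf is high after the move, (\ref{eqR2}) shows in the same way that its parent is high, and that only stage $0$ is occupied. The inequality $s_0\le u(0)$ is preserved.

{\bf R7.} The second reaction keeps $\pi_V$ and $\pi_T$ in $[0,\tau(n)]$. The first gives
\[
0\le\pi_V=\sum_iq_i(n)\pi_{D_{N,i}}\le\tau(n)+\sum_iq_i(n)w_i
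\]
for some $w\in\mathcal L_N$, by G3. By (\ref{eqq}) and (\ref{eqLN}), the last sum is a positive multiple of $1-p(n,y)^2$ for some $y\in\N^k$. Since $n\notin W$, the integer $p(n,y)$ is nonzero, and so $\pi_V\le\tau(n)$.
\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $\mathcal R_n=\widehat{M_n}$. Statements 1 and 2 hold by construction. Statements 3 and 4 follow from Lemmas~\ref{lemyes} and~\ref{lemno}, together with Theorem~\ref{thm1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{thm2} with $W$ recursively enumerable but not recursive.

(i) The network $\mathcal R_n$ is computable from $n$. An algorithm for any of the stated properties would therefore decide $W$.

(ii) The stoichiometric coefficients are polynomials in $n$. A Boolean combination of polynomial inequalities in them has constant truth value for large $n$. But $W$ is neither finite nor cofinite.

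(iii) Let $W'$ be the set of $n$ for which $\mathcal R_n$ preserves a semialgebraic proper cone. Enumerate all Boolean combinations of polynomial inequalities with undetermined real coefficients. For each, consider the statement that some choice of coefficients defines a proper cone $K$ with $P_\alpha K\subseteq K$ for all moves of $\mathcal R_n$. This is a first-order sentence over the reals, and can be decided by Tarski's theorem \cite{tarski}. By Lemma~\ref{lembasic}, $W'$ is therefore recursively enumerable, and is disjoint from $W$. The complement of $W$ is not recursively enumerable, so it contains infinitely many $n\notin W'$.
\end{proof}

\section{Conclusions}

For completions of cores, order preservation accounts exactly for the absence of stable oscillation, provided that arbitrary cones are allowed. In this sense the search for more general cones proposed in \cite{db} leads to a complete answer. However, the cones required need not be semialgebraic, and their existence cannot be decided. Every computable sufficient condition for generic convergence misses some monotone network, or some oscillatory network is missed by the condition for oscillation with which it is paired.

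The results have limits. The networks constructed are open, but they are not fully open or conservative, and their product coefficients are large. Whether stable oscillation is decidable for fully open networks, or for networks with at most two molecules on each side of every reaction, is not settled here.

Nor do we settle whether global asymptotic stability for all general kinetics is decidable. Our construction needs a periodic orbit to act as a clock in every member of the family, and only its stability depends on $n$. A proof for global stability would have to do without such a clock.

\appendix
\section{Kinetic assumptions}\label{appkin}

We use general kinetics in the sense of \cite{banaji18}. Each rate $v_j$ is $C^1$ on the nonnegative orthant and satisfies the following conditions.
\begin{enumerate}
\item[(K1)] $v_j$ depends only on the concentrations of the reactants of reaction $j$.
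\item[(K2)] $v_j\ge0$, with equality if and only if some reactant has zero concentration.
\item[(K3)] At positive concentrations, $\partial v_j/\partial x_S>0$ for each reactant $S$.
\end{enumerate}
In particular, an inflow has a positive constant rate. Mass action, Michaelis--Menten and Hill rates are included. The conditions in \cite{db} formally also allow an irreversible reaction to be inhibited by its products, which (K1) excludes.

The rates built in Lemma~\ref{lemosc} are smooth products of functions of one variable. Linearly stable periodic orbits persist under $C^1$-small perturbations. So the results also hold for any subclass of general kinetics which approximates such products in $C^1$ on compact positive sets, except that Corollary~\ref{cor}(iii) is asserted for the full class.

\end{document}
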